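\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Self-dual metrics with a Killing field and the sign of the scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\m}{\mathbf m}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\proofend}{\hfill$\square$\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Honda determined the moduli space of the self-dual metrics on $3\CP^2$ which have positive scalar curvature, admit a Killing field, and are not LeBrun metrics. We show that the assumption on the curvature can be dropped. A self-dual metric on $n\CP^2$ with a non-zero conformal Killing field is conformal to a metric of positive scalar curvature if $n\le 4$, and this fails for every $n\ge5$. For arbitrary $n$ we prove that positivity is forced by an inequality among the weights of the circle action, and that this inequality is the exact condition whenever the exceptional set of the action is disconnected. As a consequence we determine, with no assumption on the curvature, the moduli spaces belonging to at least $2^{n-3}$ types of non-semi-free circle actions on $n\CP^2$, $n\ge 3$.
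\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An oriented Riemannian four-manifold is self-dual when the component $W_-$ of its Weyl curvature is zero. This is a property of the conformal class. On a closed manifold a conformal class is of positive, zero or negative \emph{type}, according to the sign of its metrics of constant scalar curvature. Poon \cite{P86} classified the self-dual structures of positive type on $\CP^2$ and $2\CP^2$. On every $n\CP^2$ there are LeBrun's metrics \cite{LB91}, with a semi-free circle action, and Joyce's metrics \cite{J95}, with a torus action. They are characterized by these symmetries in \cite{LB93} and \cite{F00}.

For circle actions which are not semi-free, the basic result is due to Honda \cite[Theorem 1.1]{H07}. He considers the self-dual conformal classes on $3\CP^2$ which (i) are of positive type, (ii) admit a non-zero Killing field, and (iii) are not LeBrun's. He identifies their moduli space with the quotient of $\R^3$ by a reflection. Condition (i) enters at the very start, since the description of the twistor spaces in \cite{KK92,P92} rests on Hitchin's vanishing theorem. Our first result is that (i) follows from (ii), and it gives the exact range of $n$ in which this happens.

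\begin{thm}\label{thm-four}
If $1\le n\le4$, every self-dual conformal structure with a non-zero conformal Killing field on a manifold homeomorphic to $n\CP^2$ is of positive type. For each $n\geq5$ there is a self-dual metric of negative type on $n\CP^2$ with a non-zero Killing field.
\end{thm}

\begin{cor}\label{cor-three}
The moduli space of all non-LeBrun self-dual conformal structures on $3\CP^2$ with a non-zero conformal Killing field is the quotient of\, $\R^3$ by a reflection. On $\CP^2$ and $2\CP^2$ the only self-dual structures with such a field are the Fubini--Study structure and Poon's structures.
\end{cor}

For larger $n$ the answer depends on the action. Let $G=U(1)$ act effectively on a manifold homeomorphic to $n\CP^2$. At an isolated fixed point $x$ the action is $(z,w)\mapsto(t^{p_x}z,t^{q_x}w)$, with coprime \emph{weights} $p_x,q_x>0$. The point is \emph{positive} or \emph{negative} according as $(z,w)$ defines the given orientation or not. A positive point of weights $(1,1)$ is called a \emph{pole}. We shall see that the fixed set consists of positive points, together with either one two-sphere or one negative point. Put
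\[
\delta=\sum_{x\ \text{positive}}\Big|\frac1{p_x}-\frac1{q_x}\Big|,\qquad
\delta_0=\begin{cases}2&\text{if a sphere is fixed,}\\[1mm] \dfrac1p+\dfrac1q&\text{if the negative point has weights }(p,q).\end{cases}
\]
The \emph{exceptional set} is the closure of the set of points with finite non-trivial isotropy. If a sphere is fixed, each of its components is described by a \emph{chain}. This is a sequence $\m=(m_0,\dots,m_k)$, taken up to reversal, of length $k\ge2$, which arises from $(1,1)$ by repeatedly inserting the sum of two neighbors between them. The $k$ fixed points on the component have weights $(m_{j-1},m_j)$. We write $\delta(\m)$ for their contribution to $\delta$.

\begin{thm}\label{thm-sign}
(i) If $\delta\le\delta_0$, every $G$-invariant self-dual conformal structure is of positive type.

(ii) Given two or more chains with $\sum\delta(\m)>2$, and an integer $l\ge0$, there is a self-dual metric of negative type on some $n\CP^2$, invariant under a circle action with exactly these chains and $l$ poles.
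\end{thm}

Thus the inequality in (i) is exactly the right one when there are at least two chains. When there is only one chain, (i) leads to the moduli space. An \emph{$\m$-configuration with $l$ points} consists of a closed segment in $\R^3$, divided into $k-1$ intervals labelled $m_1,\dots,m_{k-1}$ in this order, and a set of $l$ points off the segment.

\begin{thm}\label{thm-moduli}
(i) Let $\m$ be a chain of length $k$ with $\delta(\m)\le2$, and let $n=k+l$. Let $\mathcal M(\m,l)$ be the set of isomorphism classes of all self-dual structures with a circle action, on manifolds homeomorphic to $n\CP^2$, such that a sphere is fixed and $\m$ is the only chain. Then $\mathcal M(\m,l)$ is in natural bijection with the set of $\m$-configurations with $l$ points, modulo Euclidean congruence. The manifolds are diffeomorphic to $n\CP^2$. Configurations lying on a line give Joyce metrics. For the others, $G$ is the identity component of the conformal group.

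(ii) If no sphere is fixed and $\delta\le\delta_0$, every $G$-invariant self-dual structure is one of Joyce's.
\end{thm}

If each insertion is made next to the largest entry, the chain increases and then decreases, so that $\delta(\m)=2-2/\max m_j<2$. These chains alone give $2^{n-3}$ pairs $(\m,l)$ with $l\geq1$ for each $n\ge3$. The corresponding moduli spaces have dimension $k+3l-2$.

Honda's space is the non-collinear part of $\mathcal M((1,2,1),1)$. Its coordinates are the length of the segment, the distance of the point from the axis, and its height above the midpoint. The reflection changes the sign of the height. Our proof of Theorem \ref{thm-moduli} does not use \cite{H07}. For $n>3$, metrics with such actions were obtained by Honda \cite{H07b,H10} as small deformations of toric ones, and the twistor spaces of these deformations were described in \cite{H10}.

Two questions are not settled here. First, we do not know whether positivity is automatic when the exceptional set is connected and $\delta>\delta_0$. An example is the chain $(1,3,5,2,5,3,1)$. Second, we do not describe the moduli space when there are several chains. On $4\CP^2$ this concerns only the actions with two chains $(1,2,1)$. All other actions on $4\CP^2$ are covered by Theorem \ref{thm-four}, the proof of Theorem \ref{thm-moduli}, and \cite{LB93}.

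\vspace{2mm}
The proof of positivity has two steps. We first combine Bochner's formula with the Gauss--Bonnet formula. This shows that a self-dual orbifold of non-positive type, with a Killing field having a zero, satisfies $2\chi-3\tau<0$. It settles the case $n\le4$. We then use the correspondence of Jones and Tod \cite{JT85}, by which an invariant self-dual metric is a monopole over an Einstein--Weyl space. The type depends only on the Einstein--Weyl space, whereas $2\chi-3\tau$ depends on the monopole. Changing the monopole so as to make $2\chi-3\tau$ large produces the inequality $\delta\le\delta_0$.

In Section \ref{s-fix} we describe the fixed set. In Sections \ref{s-twist} and \ref{s-pole} we change the monopole, using Joyce's twist construction \cite{J92} and the idea of LeBrun's hyperbolic ansatz \cite{LB91}. Section \ref{s-sign} contains the inequality. In Section \ref{s-killing} we find a second Killing field, by a global version of Calderbank's Wronskian of two Toda structures \cite{C00}. The metrics of negative type in Section \ref{s-neg} come from carrying out the construction of LeBrun and Maskit \cite{LM08} equivariantly. The theorems are proved in Section \ref{s-thms}.

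\vspace{3mm}
\noindent{\bf Notations and conventions.}
Throughout, $M$ is a closed, oriented, simply connected smooth four-manifold whose intersection form is positive definite of rank $n$. We allow $n=0$ in Sections \ref{s-fix}--\ref{s-sign}. For $n\ge1$ the conformal group is compact by the Obata--Ferrand theorem, so a non-zero conformal Killing field yields a conformal circle action. The action of $G$ is effective, $X$ is its generator of period $2\pi$, and $g$ is an invariant metric. An isomorphism is a conformal diffeomorphism which is equivariant up to inversion of $G$. We write $M^\circ$ for the union of the free orbits and put $N^\circ=M^\circ/G$. The scalar curvature is $s$, and $\Delta=\operatorname{div}\operatorname{grad}$. The twistor space \cite{AHS} is $Z$, and $F=K_Z^{-1/2}$.

\section{Fixed points and exceptional orbits}\label{s-fix}

Circle actions on simply connected four-manifolds were analyzed by Fintushel \cite{Fi77}. We need only the following facts. A \emph{rod of weight $m\geq2$} is an invariant two-sphere which contains two isolated fixed points and has isotropy $\Z_m$ elsewhere. We put $\epsilon_x=\pm1$ according to the sign of an isolated fixed point $x$.

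\begin{prop}\label{prop-fix}
The exceptional set is a union of rods, and one of the following holds.

(S) The fixed set consists of a sphere $\Sigma$ and $n$ positive points. Every component of the exceptional set is described by a chain.

(I) The fixed set consists of $n+1$ positive points and one negative point, of weights $(p,q)$. If $n\ge1$, there is no pole, and the number of positive points having a weight $1$ equals the number of entries $1$ in $(p,q)$.
\end{prop}

\noindent Proof.
We have $\chi(M^G)=\chi(M^{\Z_r})=\chi(M)$ for every prime $r$. The total Betti numbers of $M^G$ and $M^{\Z_r}$, with coefficients in $\mathbf Q$ and $\Z_r$ respectively, are at most that of $M$ \cite{Br72}, which is $\chi(M)$. So these fixed sets have no odd cohomology. Their two-dimensional components are orientable, except possibly for $r=2$, and it follows in all cases that they are spheres. The action is semi-free near a fixed sphere. Hence the exceptional set is a union of rods, and at an isolated fixed point there is one rod for each weight greater than $1$. The $G$-signature theorem gives $\sum\epsilon_x=n$. Comparing this with $\chi(M^G)=n+2$, we see that the number of fixed spheres plus the number of negative points is one.

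Consider positive points of weights $(m_0,m_1),\dots,(m_{k-1},m_k)$, joined successively by rods. The rod of weight $m_j$ has self-intersection $e_j=(m_{j-1}+m_{j+1})/m_j$, so this is an integer. If $m_j\ge2$ is a largest entry, its neighbors are smaller by coprimality, and therefore $m_j=m_{j-1}+m_{j+1}$. Deleting $m_j$ preserves the conditions of coprimality and divisibility. A closed cycle of rods through positive points would be reduced in this way to two coprime entries $\geq2$, one of them twice the other, which is impossible. A sequence with $m_0=m_k=1$ is reduced to $(1,1)$. Hence each component without a negative point is described by a chain.

Choose integers $n_0,n_1$ with $m_0n_1-m_1n_0=1$, and put $n_{j+1}=e_jn_j-n_{j-1}$. Then $m_{j-1}n_j-m_jn_{j-1}=1$ for all $j$, so that
\begin{equation}\label{eq-farey}
\sum_{j=1}^k\frac1{m_{j-1}m_j}=\frac{n_k}{m_k}-\frac{n_0}{m_0}\ \geq\ \frac1{m_0m_k}.
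\end{equation}
In case (I), localization of $\int_M1=0$ shows that the sum of $1/(p_xq_x)$ over the positive points is $1/(pq)$. By \eqref{eq-farey}, a pole or a chain contributes at least $1$ to this sum. If $p=q=1$ and $n\ge1$, the positive points therefore form exactly one chain, and two of them have a weight $1$. If $p>1$, there is no pole and no chain. Follow the rods from the negative point, starting with the one of weight $p$. If we return to the negative point, then $q>1$ and no weight $1$ occurs. Otherwise we stop at a weight $1$, and \eqref{eq-farey} gives $1/(pq)\ge1/p$. Then $q=1$, and exactly one positive point has a weight $1$.
\proofend

\section{How to change the monopole}\label{s-twist}

On $M^\circ$, and locally wherever $X\ne0$, we can write
\begin{equation}\label{eq-JT}
g=Vh+V^{-1}\theta^2,\qquad d\theta=*(dV+V\omega).
\end{equation}
Here $\theta(X)=1$, $V=|X|^{-2}$, and $h$ is a metric on the quotient, oriented so that $\theta\wedge dv_h$ is positive. The star is that of $h$, and the second equation defines the one-form $\omega$. Replacing $g$ by $e^fg$ changes $(h,\omega,V)$ into $(e^{2f}h,\omega+df,e^{-f}V)$. So the torsion-free connection $D$ with $Dh=2\omega\otimes h$ depends only on the conformal class. The theorem of Jones and Tod \cite{JT85} (see also \cite{CP00}) says that $g$ is self-dual if and only if $D$ is Einstein--Weyl. A \emph{monopole} is a solution of the linear elliptic equation $d*(dV+V\omega)=0$. From now on $g$ is self-dual.

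A \emph{twisting datum} over an invariant open subset of $M$ is a principal circle bundle $P$, with a lift of the $G$-action and an invariant connection form $\alpha$, whose curvature $\Omega=d\alpha$ is self-dual. Let $\partial$ generate the principal action and $\tilde X$ the lifted action. The \emph{potential} $\phi=\alpha(\tilde X)$ satisfies $d\phi=-\iota_X\Omega$. Its value at a fixed point is the weight of $G$ on the fiber. By self-duality,
\begin{equation}\label{eq-Omega}
\Omega=-\theta\wedge d\phi-V*d\phi .
\end{equation}
For any invariant function $\phi$, this form is closed if and only if $\phi V$ is a monopole, that is,
\[
\Delta_h\phi+\langle 2\,d\log V+\omega,\,d\phi\rangle=0.
\]
In particular, \emph{potentials obey the strong maximum principle on $M\setminus M^G$}.

\begin{lemma}\label{lemma-twist}
Suppose $\phi>0$. Then the \emph{twist} $M'=P/G$ is a self-dual orbifold with a circle action. It has the same Einstein--Weyl quotient as $M$, and its monopole is $\phi V$. Over a fixed point of weights $(p,q)$ at which $\phi=t$, the local group is $\Z_t$, the sign is unchanged, and the weights are $(p/t,q/t)$. Over $\Sigma$, if $\phi=t$ there, the local group is $\Z_t$ and the normal weight is $1/t$. Twisting $M'$ with the potential $1/\phi$ gives back $M$.
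\end{lemma}

\noindent Proof.
The distribution $H=\ker\alpha$ is complementary to both $\partial$ and $\tilde X$. So $G$ acts locally freely on $P$, and $H$ transfers the metric $\phi g$ and the orientation to $M'$. Let $X'$ be the vector field on $M'$ induced by $-\partial$. It corresponds under $H$ to $X/\phi$, which gives the statements on the weights. The form $\theta'=\phi\theta-\alpha$ descends to $M'$, satisfies $\theta'(X')=1$, and equals $\phi\theta$ on $H$. Thus the new metric is $\phi Vh+(\phi V)^{-1}\theta'^2$. By \eqref{eq-Omega},
\[
d\theta'=\phi\,d\theta+V*d\phi=*\big(d(\phi V)+\phi V\omega\big).
\]
Hence $M'$ is self-dual on a dense set, and so everywhere. For the last assertion, regard $P$ as a bundle over $M'$, with principal generator $-\tilde X$, connection $-\alpha/\phi$ and lifted action generated by $-\partial$.
\proofend

If $\phi=1$ at both ends of a rod of weight $m$, then $\Z_m$ acts faithfully on the fibers over that rod. So if $\phi=1$ on all fixed points, the twist is a manifold with the same weights.

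\begin{lemma}\label{lemma-exist}
(i) Every equivariant circle bundle over $M$ has an invariant connection with self-dual curvature. A potential on $M$ is determined by its values on $M^G$.

(ii) Assign a rational number $t_c$ to each component $c$ of $M^G$. In case (I) assume that $\sum\epsilon_xt_x/(p_xq_x)=0$. Then some positive multiple of $(t_c)$ is the set of values of a potential.
\end{lemma}

\noindent Proof.
Since $b^-(M)=0$, the operator $d^-$ maps one-forms onto anti-self-dual forms, and by averaging the same holds for invariant forms. This and the maximum principle prove (i).

The pairs $(\Omega,\phi)$, with $\Omega$ harmonic and $d\phi=-\iota_X\Omega$, form a space of dimension $n+1$. By the maximum principle it is mapped injectively to the space of values $(t_c)$. In case (S) the latter space has dimension $n+1$. In case (I), localization of the equivariantly closed form defined by $(\Omega,\phi)$ shows that the image lies in the stated hyperplane, again of dimension $n+1$. So in both cases all the values in question occur.

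Now let $\Omega/2\pi$ be integral, and normalize $\phi$ to be an integer at one fixed point. Take $(P,\alpha)$ with curvature $\Omega$, and add $\phi\,\partial$ to the horizontal lift of $X$. The flow of this field at time $2\pi$ is a gauge transformation preserving $\alpha$, hence constant, and it is trivial over the chosen point. So the pairs which come from twisting data span the whole space. Their values are integers, and (ii) follows.
\proofend

\section{Removing and inserting poles}\label{s-pole}

A monopole on a punctured neighborhood of a point $y$ in an Einstein--Weyl space has a \emph{unit pole} at $y$ if $2rV\to1$, where $r$ is the $h$-distance from $y$. We use the standard fact that a solution which is $o(1/r)$ extends smoothly over $y$. The next lemma extends to general Einstein--Weyl spaces what is familiar from \cite{LB91} for hyperbolic space.

\begin{lemma}\label{lemma-local}
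(i) The Einstein--Weyl structure extends smoothly over the image $y$ of a pole $x$, and $V$ has a unit pole at $y$.

(ii) Conversely, let $V$ be a monopole with a unit pole at a point $y$ of an oriented Einstein--Weyl space. Then near $y$ the conformal structure \eqref{eq-JT} is completed, by adding one point, to a smooth self-dual structure with a pole.
\end{lemma}

\noindent Proof.
(i) The twistor line $L$ over $x$ is fixed pointwise, and its normal bundle is the sum of two copies of $\mathcal O(1)$, of weights $1$ and $-1$. Near each point of $L$ there are holomorphic coordinates in which $G$ acts by $(\zeta,tu,t^{-1}v)$. The invariant functions $(\zeta,uv)$ of these charts are the coordinates of a complex surface $T$ with a real structure. The image $\ell$ of $L$ in $T$ has normal bundle $\mathcal O(2)$. By \cite{Hi82}, the real curves near $\ell$ form an Einstein--Weyl space $B$, in which $\ell$ is a point $y$. Projecting twistor lines to $T$ defines a smooth invariant map $\pi$ from a neighborhood of $x$ to $B$. Where $\pi$ is a submersion, it identifies the Einstein--Weyl quotient with $B$ \cite{JT85}.

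To first order a twistor line near $L$ is a section $(u,v)$ of the normal bundle, and to second order its image is the section $uv$ of $\mathcal O(2)$. So the leading term of $\pi$ is the Hopf map $\C^2\to\R^3$. Consequently $\pi$ induces a homeomorphism of the local orbit space onto a neighborhood of $y$, which is a diffeomorphism off $y$. Take smooth metrics $h$ on $B$ and $g$ near $x$, and let $\rho$ be the distance from $x$. Scale $g$ so that $r\sim\rho^2/2$. On horizontal vectors $\pi^*h=\mu^2g$, where $\mu^2=|d\pi|^2/3$, and the monopole belonging to $h$ is $V=1/(\mu|X|)$. The functions $\mu^2$ and $|X|^2$ are smooth and asymptotic to $\rho^2$. Hence
\begin{equation}\label{eq-pole}
2rV\to1,\qquad |d(V^{-1})|_g=O(\rho).
\end{equation}

(ii) We first construct one example. Let $T$ be a small real tubular neighborhood of the curve $\ell$ representing $y$ in the local minitwistor space. Holomorphic functions on $T$ are constant. Let $A$ be the square root of $\mathcal O(\ell)$. The real structure lifts to an antilinear map $j$ of $A$, and we can arrange $j^2=-1$ because $A|_\ell$ has odd degree. Choose the section $w$ of $A^2$ defining $\ell$ to be real with respect to $-j\otimes j$. The threefold $\{uv=w\}\subset A\oplus A$ is smooth. It has the real structure $(u,v)\mapsto(jv,-ju)$ and the circle action $(tu,t^{-1}v)$, and the curve $\{u=v=0\}$ has normal bundle $\mathcal O(1)^{\oplus2}$. Near this curve it is therefore the twistor space of a self-dual manifold $M_y$ with a pole, whose quotient is the given Einstein--Weyl space. Reversing $X$ if necessary, we match the orientations. Let $V_y$ be the monopole of $M_y$. By (i) it has a unit pole at $y$.

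Now $b=V-V_y$ is smooth at $y$. On $M_y$ put $\phi=V/V_y=1+b/V_y$. By \eqref{eq-pole} we have $|d\phi|=O(\rho)$, so the closed self-dual form \eqref{eq-Omega} is bounded. It is harmonic, and hence extends smoothly over the pole. Then $\phi$ is smooth as well, with value $1$ at the pole. As in the proof of Lemma \ref{lemma-exist}, it is the potential of a twisting datum on a ball. The twist is the required completion.
\proofend

The extensions in (i) and (ii) are unique, because a homeomorphism which is conformal outside a point is smooth \cite{Fe76}.

\begin{prop}\label{prop-core}
In case (S) there is a one-to-one correspondence, compatible with isomorphisms, between
\begin{itemize}
\item[(a)] self-dual manifolds $M$ with $l$ poles, and
\item[(b)] self-dual manifolds $M_0$ without poles, together with a set $Y$ of $l$ free orbits.
\end{itemize}
The manifolds $M$ and $M_0$ have the same orbit space, Einstein--Weyl structure and chains, the poles correspond to $Y$, and $M$ is diffeomorphic to $M_0\#\,l\CP^2$.
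\end{prop}

We call $M_0$ the \emph{core} of $M$.

\medskip\noindent Proof.
In both directions let $Y$ also denote the finite set in the orbit space. Join its points to the image of $\Sigma$ by disjoint arcs of free orbits. These arcs are dual to a circle bundle on the complement of $Y$. This bundle is trivial outside a neighborhood of the arcs, and has degree $\pm1$, as we choose, around each point of $Y$. Pull it back to the four-manifold, and tensor it with the trivial bundle of weight one. The result $P$ has weight one on all fixed points not lying over $Y$.

Start from $M$. The pull-back of the Hopf bundle to $\C^2\setminus0$ is trivial, of weight $\pm1$. So we can choose the signs such that $P$ extends over each pole with weight $0$. Lemma \ref{lemma-exist} gives a potential $\phi$ which is $0$ at the poles and $1$ at the other fixed points. By the maximum principle $\phi>0$ off the poles, and the twist of this open set is a manifold. Near $y\in Y$, the monopole $\phi V$ is $o(1/r)$ by Lemma \ref{lemma-local}. It therefore extends smoothly, and it is positive at $y$ by Harnack's inequality. So $d\theta'$ is smooth at $y$, and the circle bundle extends with its connection. This completes the twist to a closed self-dual manifold $M_0$, with a free orbit over $y$.

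Start next from $M_0$, with monopole $V_0$ and connection form $\theta_0$. Near $y\in Y$ let $(V_y,\theta_y)$ be the local example in the proof of Lemma \ref{lemma-local}. The fiber product of $M_0$ and $M_y$ over a punctured ball, with the connection $(V_y/V_0)\theta_0-\theta_y$, is a twisting datum of potential $V_y/V_0$. Choose the signs so that $P$ agrees with these bundles, and extend the connections to an invariant connection $\alpha_0$ on $P$. The form $(d\alpha_0)^-$ vanishes near the orbits in $Y$, so it is smooth on $M_0$. Choose a smooth invariant one-form $a$ on $M_0$ with $d^-a=-(d\alpha_0)^-$. The potential $\psi$ of $\alpha_0+a$ equals $1$ on the fixed set, and $\psi V_0$ has unit poles at $Y$. By the maximum principle $\psi\ge1$. The twist is completed to a closed manifold $M$ by Lemma \ref{lemma-local} (ii).

Outside a neighborhood of the arcs $P$ is trivial of weight one, so there the twist does not change the smooth $G$-manifold. Over a half-ball around an arc the action is semi-free. The part of $M_0$ lying over it is a four-ball, and the part of $M$ is the complement of a four-ball in $\CP^2$. Hence $M=M_0\#\,l\CP^2$. In particular, both manifolds are simply connected and definite.

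The potential $\phi$ is unique by Lemma \ref{lemma-exist}. So is $\psi$: the difference of two choices is smooth over $Y$ and vanishes on the fixed set. A potential determines its twisting datum, by \eqref{eq-Omega} and because the base is simply connected. Thus both constructions are natural. By the last assertion of Lemma \ref{lemma-twist} they are mutually inverse, with $\psi=1/\phi$.
\proofend

\section{The sign of the scalar curvature}\label{s-sign}

\begin{prop}\label{prop-bochner}
Let $M'$ be a closed connected oriented self-dual orbifold, with a non-trivial conformal Killing field which has a zero. If $M'$ is not of positive type, then
\[
\int_{M'}(2e-p_1)<0,
\]
where $e$ and $p_1$ are the Euler and Pontryagin forms. For a manifold the left side is $2\chi-3\tau$.
\end{prop}

\noindent Proof.
In the non-positive case the method of sub- and supersolutions gives, on orbifolds as on manifolds, a unique metric of unit volume and constant scalar curvature $s\le0$ in the conformal class. By uniqueness, the given field $X$ is a Killing field of this metric. Since $W_-=0$, the Chern--Weil formula reads
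\begin{equation}\label{eq-GB}
8\pi^2\int(2e-p_1)=\int\Big(\frac{s^2}3-|\Ric|^2\Big)dv .
\end{equation}

Bochner's formula is $\frac12\Delta|X|^2=|\nabla X|^2-\Ric(X,X)$. As $\nabla X$ is skew-symmetric, we also have $|d|X|^2|^2\le2|X|^2|\nabla X|^2$. Therefore, for $\varepsilon>0$,
\[
\tfrac12\Delta\log(|X|^2+\varepsilon)
=\frac{|\nabla X|^2-\Ric(X,X)}{|X|^2+\varepsilon}-\frac{|d|X|^2|^2}{2(|X|^2+\varepsilon)^2}
\ \ge\ -\frac{\Ric(X,X)}{|X|^2+\varepsilon}.
\]
The function $f=\Ric(X,X)/|X|^2$ is bounded and defined almost everywhere. Integrating and letting $\varepsilon\to0$, we obtain $\int f\,dv\ge0$.

The trace of $\Ric$ on $X^\perp$ is $s-f$, so that $|\Ric|^2\ge f^2+(s-f)^2/3$. Thus \eqref{eq-GB} is at most
\[
\frac23\,s\int f\,dv-\frac43\int f^2dv\ \le\ -\frac43\int f^2dv .
\]
If $f\equiv0$, Bochner's formula makes $X$ parallel, which is impossible as $X$ has a zero. So the last expression is negative.
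\proofend

\begin{lemma}\label{lemma-type}
If one of $M$, its core, and a twist of $M$ with everywhere positive potential is of positive type, then so are the others.
\end{lemma}

\noindent Proof.
The scalar curvature of the metric \eqref{eq-JT} is given by
\[
Vs=s_h-\Delta_h\log V-\tfrac12|d\log V|^2-\tfrac12|d\log V+\omega|^2 .
\]
The monopole equation says that $\Delta_h\log V=-|d\log V|^2-\operatorname{div}\omega-\langle\omega,d\log V\rangle$. Substituting this, we find that
\[
Vs=\kappa,\qquad \kappa:=s_h+\operatorname{div}\omega-\tfrac12|\omega|^2 ,
\]
which does not involve $V$. Since $dv_g=V\theta\wedge dv_h$, every $u\in C_c^\infty(N^\circ)$ satisfies
\[
\int_M(6|du|^2+su^2)\,dv_g=2\pi\,\mathcal Q(u),\qquad \mathcal Q(u)=\int_{N^\circ}(6|du|^2+\kappa u^2)\,dv_h .
\]
The complement of $M^\circ$ has codimension at least two. So these functions are dense among the invariant functions of Sobolev class $H^1$, and the same is true after removing finitely many further orbits. The lowest eigenfunction of the conformal Laplacian is positive and invariant. Fix a closed ball $K\subset N^\circ$. It follows that $M$ is of positive type if and only if there is $c>0$ such that $\mathcal Q(u)\ge c\int_Ku^2dv_h$ for all $u$. This condition is unaffected by a change of $h$ within its conformal class, and it does not involve the monopole. The same reasoning applies to the core and to the twist.
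\proofend

\begin{prop}\label{prop-positive}
If $n\geq1$ and $\delta\le\delta_0$, then $M$ is of positive type.
\end{prop}

\noindent Proof.
In case (S) we replace $M$ by its core, which changes neither $\delta$ nor the conclusion. In case (I) there is no pole to begin with. So we may assume that $p_x\ne q_x$ at every positive point.

By Lemma \ref{lemma-exist}, for a suitable $t>0$ there is a potential $\phi$ with the following values. At a positive point it is $t_x=t\,|p_x-q_x|$. In case (S) it is $t$ on $\Sigma$. In case (I) it is $t\,pq\,\delta$ at the negative point, and here $\delta>0$. By the maximum principle $\phi>0$ everywhere. Let $M'$ be the twist.

We compute $\int_{M'}(2e-p_1)$ by the localization formula for orbifolds \cite{Me98}. An isolated fixed point with oriented weights $(a,b)$ and local group of order $d$ contributes $-(a-b)^2/(dab)$. By Lemma \ref{lemma-twist}, the positive points together contribute
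\[
-\sum\frac{(p_x-q_x)^2}{t_xp_xq_x}=-\frac\delta t .
\]

In case (S), let $\nu$ be the Euler number of the normal bundle of the fixed sphere in $M'$. This sphere has local group $\Z_t$ and normal weight $1/t$, and it contributes $(2\chi(S^2)-\nu)/t$. Localization of the class $1$ gives $t\nu=\sum t_x/(p_xq_x)$, so that $\nu=\delta$. Hence
\[
\int_{M'}(2e-p_1)=\frac{4-2\delta}{t}.
\]
In case (I), the negative point contributes $(p+q)^2/(tp^2q^2\delta)=\delta_0^2/(t\delta)$, and hence
\[
\int_{M'}(2e-p_1)=\frac{\delta_0^2-\delta^2}{t\delta}.
\]
In both cases the integral is non-negative. By Proposition \ref{prop-bochner}, $M'$ is of positive type, and by Lemma \ref{lemma-type} so is $M$.
\proofend

\section{Invariant fundamental divisors and a second Killing field}\label{s-killing}

In this section $n\ge1$, the structure is of positive type, and there is no pole. In case (S) we assume that there is exactly one chain. Let $\xi$ be the holomorphic vector field generating the action on $Z$.

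\begin{lemma}\label{lemma-pencil}
We have $\dim H^0(Z,F)^G\ge2$.
\end{lemma}

\noindent Proof.
By Hitchin's vanishing theorem \cite{Hi80}, $H^2(Z,F)=0$. So it suffices to show that the constant term of the character $\sum(-1)^iH^i(Z,F)$ is $2$. We use the holomorphic Lefschetz formula \cite{AS68} and expand each of its terms at $t=0$. An isolated fixed point of $Z$ with tangent weights $w_1,w_2,w_3$ contributes $t^{w}/\prod(1-t^{-w_i})$, where $w=\frac12\sum w_i$ is the weight of $F$.

Over a positive point of weights $p>q$ there are two fixed points, with tangent weights $\pm(p,-q,d)$, where $d=p-q$. The term with the plus sign vanishes at $t=0$. The other term is
\[
-\frac{t^{\,q-d}}{(1-t^p)(1-t^q)(1-t^d)} .
\]
Its constant term is minus the number of non-negative integer solutions of $ap+bq+cd=d-q$. Such a solution has $a=c=0$, so that $q$ divides $d$. The constant term is therefore $-1$ if $q=1$, and $0$ otherwise.

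Over a negative point the tangent weights are $\pm(p,q,p+q)$. Again only the minus sign matters, and the constant term is the number of non-negative solutions of $ap+bq+c(p+q)=p+q$. This is $2$ plus the number of entries $1$ in $(p,q)$. By Proposition \ref{prop-fix}, the total in case (I) is $2$.

Over $\Sigma$ there are two fixed rational curves, with normal weights $\pm(1,1)$. The one with the plus sign contributes no constant term. The other curve $C$, with normal bundle $\mathcal N$, contributes $\sum_{j\ge0}t^{j-1}\chi(C,F\otimes S^j\mathcal N^*)$. By adjunction $2\deg F|_C=2+\deg\mathcal N$, so the constant term is
\[
\chi(C,F\otimes\mathcal N^*)=2\deg F|_C-\deg\mathcal N+2=4.
\]
The two ends of the chain contribute $-1$ each. So the total in case (S) is also $2$.
\proofend

\begin{prop}\label{prop-torus}
The group $G$ lies in a two-torus of conformal transformations.
\end{prop}

\noindent Proof.
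Take linearly independent invariant sections $s_0,s_1$ of $F$. Then
\[
\beta=s_0\,ds_1-s_1\,ds_0\in H^0(Z,\Omega^1_Z\otimes K_Z^{-1})=H^0(Z,\Lambda^2\Theta_Z)
\]
is non-zero and invariant. Since $s_1/s_0$ is invariant, $\xi\wedge\beta=0$.

We claim that locally $\beta=\xi\wedge\eta$ for some holomorphic vector field $\eta$. This is clear where $\xi\neq0$. At an isolated zero it follows from the exactness of the Koszul complex. As there is no pole, the remaining zeros lie on the two curves over $\Sigma$. There we can choose coordinates $(z,u,v)$ in which $\xi$ is a constant multiple of $u\partial_u+v\partial_v$. Write
\[
\beta=(a\partial_u+b\partial_v)\wedge\partial_z+c\,\partial_u\wedge\partial_v .
\]
The equation $\xi\wedge\beta=0$ gives $a=fu$ and $b=fv$ with $f$ holomorphic. By invariance $c$ is a quadratic form in $(u,v)$, so that $c=uA+vB$. Then $\beta=(u\partial_u+v\partial_v)\wedge(f\partial_z+A\partial_v-B\partial_u)$, which proves the claim.

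Two local solutions differ by a multiple of $\xi$. The factor is holomorphic, because the zero set of $\xi$ has codimension at least two. Since $b_1(M)=0$, we have $H^1(Z,\mathcal O)=0$ \cite{Hi80}. So there is a global solution $\eta$, and by averaging we make it invariant. Thus $\eta$ commutes with $\xi$ and is independent of it. The algebra $H^0(Z,\Theta_Z)$ is the complexified Lie algebra of the compact conformal group, and the assertion follows.
\proofend

\section{Self-dual metrics of negative type}\label{s-neg}

A compact self-dual orbifold is \emph{unobstructed} if the linearization of $g\mapsto W_-(g)$ is surjective. We use the gluing theorem of Kovalev and Singer \cite{KS98,KS01} in the following form.

\medskip
\emph{Let $M_1$ and $M_2$ be unobstructed, with isolated singularities, and let the tangent cones at $x_1\in M_1$ and $x_2\in M_2$ be identified by an orientation-reversing isometry. Then the connected sum at these points carries unobstructed self-dual structures which, as the neck shrinks, converge to that of $M_1$ on compact subsets of $M_1\setminus\{x_1\}$. If $G$ acts on both orbifolds, fixes $x_1$ and $x_2$, and commutes with the identification, these structures can be taken invariant.}

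\medskip
The equivariant form is also used in \cite{LV16}. It needs no further estimate. The solution is found by contraction from an approximate solution, and the approximate solution and the norms can be chosen invariant. A bounded right inverse of the linearization keeps its bound when it is averaged over $G$, so the iteration stays among invariant tensors.

If $M_1$ is of negative type, so is the connected sum for small necks. Indeed, a function on which the Yamabe quadratic form is negative can be chosen with support away from $x_1$.

\begin{prop}\label{prop-negative}
There are unobstructed invariant self-dual metrics of negative type on $5\CP^2$, with the two chains $(1,2,1)$ and $(1,3,2,1)$, and on $6\CP^2$, with three chains $(1,2,1)$.
\end{prop}

\noindent Proof.
LeBrun and Maskit \cite[\S3]{LM08} show that the Klein combination $\Z_2*\Z_3\subset PSL(2,\C)$ has a quasi-conformal deformation $\Gamma$ whose limit set $\Lambda\subset S^2$ has Hausdorff dimension greater than one. Identify $S^4\setminus S^2$ conformally with $H^3\times S^1$. Let $\Gamma$ act on $S^4$ through its action on $H^3$ and a character which is injective on both free factors. This action commutes with the rotations $G$ of $S^1$. The quotient $W=(S^4\setminus\Lambda)/\Gamma$ is a compact conformally flat orbifold with isolated singularities. As a smooth $G$-orbifold it is unchanged by the deformation, so it is the connected sum of $S^4/\Z_2$ and $S^4/\Z_3$ at points of the fixed spheres. The kernel of $\Gamma\to\Z_3$ defines in the same way a connected sum $W'$ of three copies of $S^4/\Z_2$.

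The kernel of $\Gamma\to\Z_2\times\Z_3$ defines a common finite cover $\widetilde W$, which is diffeomorphic to $2(S^1\times S^3)$. Since $\dim\Lambda>1$, it is of negative type (\cite{SY88}; see \cite[\S2]{LM08}). It is also unobstructed, for the following reason. The conformal deformation complex resolves the locally constant sheaf $\mathcal K$ of conformal Killing fields \cite{GG84}. An element of the kernel of the adjoint of the linearized $W_-$ is a two-cocycle of this complex, and it is orthogonal to the coboundaries. But $H^2(\widetilde W,\mathcal K)=0$, because $\widetilde W$ has a handle decomposition without two-handles. Hence $W$ and $W'$ are unobstructed and of negative type.

Each summand $S^4/\Z_a$ has two singular points. Near each of them take complex coordinates defining the opposite orientation, in which $G$ acts by $(z,tw)$. The group $\Z_a$ acts by $(\zeta z,\zeta w)$ at one point and by $(\zeta^{-1}z,\zeta w)$ at the other. The minimal resolutions carry torus-invariant scalar-flat K\"ahler ALE metrics, namely LeBrun's metric on $\mathcal O(-a)$ and a collinear Gibbons--Hawking metric. Their compactifications are unobstructed, and the resolved summand is $a\CP^2$ \cite{LM08}. We glue them in equivariantly.

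The sphere $\{z=0\}$ joining the two singular points has isotropy $\Z_a$. On the exceptional curve of the first resolution $G$ has weight $1$, and on those of the second it has weights $1,\dots,a-1$. So the summand carries the chain $(1,a,a-1,\dots,1)$. Applying this to $W$ and $W'$ gives the two manifolds.
\proofend

\section{The main theorems}\label{s-thms}

\noindent{\bf Proof of Theorem \ref{thm-sign}.}
Part (i) is Proposition \ref{prop-positive}. For (ii), note that a chain of length at least three arises by insertions from $(1,3,2,1)$ or its reverse, and that every chain arises from $(1,2,1)$. If one of the given chains has length at least three, we start from the metric on $5\CP^2$ in Proposition \ref{prop-negative}. Otherwise all chains are $(1,2,1)$. There are then at least three of them, because $\delta((1,2,1))=1$, and we start from the metric on $6\CP^2$.

The Fubini--Study metric is unobstructed. An equivariant connected sum with $\CP^2$ at a point of $\Sigma$ creates a pole. At a positive point of weights $(p,q)$, it replaces that point by two points of weights $(p,p+q)$ and $(p+q,q)$. Finitely many such sums produce the given chains and poles. For small necks each sum is again unobstructed and of negative type.
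\proofend

\noindent{\bf Proof of Theorem \ref{thm-four} and Corollary \ref{cor-three}.}
We have $2\chi-3\tau=4-n$, and every vector field has a zero since $\chi\ne0$. So the first assertion follows from Proposition \ref{prop-bochner}. The second is Theorem \ref{thm-sign} (ii) for the chains $(1,2,1)$ and $(1,3,2,1)$, for which $\delta=7/3$, with $l=n-5$. The corollary now follows from \cite[Theorem 1.1]{H07} and \cite{P86}.
\proofend

For the moduli spaces we recall the results of Joyce \cite{J95} and Fujiki \cite{F00}. A self-dual structure on $M$ which is invariant under an effective $T^2$-action is one of Joyce's structures on $n\CP^2$. The orbit space is a disk with $n+2$ corners. Over its interior, the structure is the orthogonal sum of the hyperbolic metric and a family of flat metrics on $T^2$. For any given action the corners can be placed arbitrarily on the ideal boundary, in their cyclic order. The structure is determined, up to equivariant isomorphism, by the disk with its corners and the isotropy groups of its sides.

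\begin{lemma}\label{lemma-joyce}
Let $M_0$ be a Joyce manifold with a circle $G\subset T^2$ which fixes a sphere, has no pole, and has the single chain $\m$. Then $(M_0\setminus\Sigma)/G$ can be identified with $\R^3$ so that the exceptional set becomes a labelled segment and the free orbits form its complement. Every segment labelled by $\m$ occurs. The maps induced by isomorphisms between two such manifolds are exactly the congruences carrying one labelled segment to the other.
\end{lemma}

\noindent Proof.
One side of the disk is $\Sigma$. On the others, $R_0,\dots,R_k$, the circle $G$ has weights $m_0,\dots,m_k$. In a suitable basis the isotropy groups of the sides are generated by $(0,1)$ and by the vectors $(m_j,n_j)$, where $n_0=0$ and $m_{j-1}n_j-m_jn_{j-1}=1$. So the torus action is determined by $\m$. Conversely, each chain arises from a torus action on $k\CP^2$, since an insertion corresponds to an equivariant connected sum with $\CP^2$.

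Map the disk conformally onto the strip $\{x+i\vartheta\mid 0<\vartheta<\pi/2\}$, with $\Sigma$ as the side $\vartheta=\pi/2$. The coordinate $x$ is unique up to $x\mapsto\pm x+c$. The $k$ isolated fixed points of $G$ have arbitrary positions $x_1<\dots<x_k$ on the side $\vartheta=0$. Let $\varphi$ be an angular coordinate on $T^2/G$ which is constant along the surfaces orthogonal to the orbits. Then $(x,\tan\vartheta\,e^{i\varphi})$ is the required identification with $\R\times\C$, and the segment is $[x_1,x_k]\times\{0\}$.

The identity component of the centralizer of $G$ fixes each isolated fixed point, and it preserves the two weight planes there. It therefore embeds in a two-torus, and so equals $T^2$. Hence an isomorphism respects the torus actions. It induces a conformal or anticonformal map of the strips, so it acts by $x\mapsto\pm x+c$. It also preserves the surfaces orthogonal to the orbits, so it acts by $\varphi\mapsto\pm\varphi+c'$. It is thus a congruence.

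Conversely, a map $x\mapsto\pm x+c$ matching the labelled segments is induced by an isomorphism, by the uniqueness recalled above. The rotations of $\varphi$ are induced by $T^2$. The reflection of $\varphi$ is induced by inversion on the torus fibers, which preserves Joyce's metric.
\proofend

\noindent{\bf Proof of Theorem \ref{thm-moduli}.}
In case (ii), the structure is of positive type by Proposition \ref{prop-positive}, and there is no pole by Proposition \ref{prop-fix}. Proposition \ref{prop-torus} and Fujiki's theorem then show that it is one of Joyce's.

In case (i), Proposition \ref{prop-core} identifies $\mathcal M(\m,l)$ with the set of isomorphism classes of pairs $(M_0,Y)$. By Proposition \ref{prop-positive}, each core $M_0$ is of positive type. By Proposition \ref{prop-torus} it is a Joyce manifold, and so $M$ is diffeomorphic to $k\CP^2\#\,l\CP^2$. Lemma \ref{lemma-joyce} now identifies the classes of pairs with the congruence classes of configurations.

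By the naturality in Proposition \ref{prop-core}, $G$ lies in a two-torus of conformal transformations of $M$ if and only if $Y$ is invariant under the rotations about the axis. This means that the configuration lies on a line. In that case $M$ is a Joyce manifold, by Fujiki's theorem.

Otherwise $n\ge3$, and the identity component $K$ of the conformal group has rank one. Suppose that $K$ is $SO(3)$ or $SU(2)$. If $K$ has a three-dimensional orbit, then at most two orbits are non-principal, and $\chi(M)\le4$. This contradicts $n\geq3$. If all orbits have dimension at most two, let $x$ be a fixed point of $G$. Either $K$ fixes $x$ and acts on $T_xM$ as on $\R^3\oplus\R$, or the orbit of $x$ is a surface and $G$ acts trivially on its normal plane. In neither case is $x$ isolated in $M^G$, which contradicts Proposition \ref{prop-fix}. Hence $K=G$.
\proofend

The inequality $\delta\le\delta_0$ was used in the last proof only to obtain positivity. In particular the conclusions hold for every $n\le4$, by Theorem \ref{thm-four}. They would hold for every action with connected exceptional set if the first question raised in the introduction had an affirmative answer.

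\end{document}
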